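\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}

\title{Strong Shortcuts by Cutting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Hoda's theorem characterizing strongly
  shortcut rough geodesic metric spaces by quasi-isometrically
  embedded circles, by finite polygons and by asymptotic cones.  The
  hypotheses and constants are unchanged.  The original proof tightens
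  a circle through a possibly infinite sequence of surgeries.  We
  instead take a nearly regular polygon and cut each of its corners
  once, choosing the cut by maximizing a function of two real
  variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A feature shared by many kinds of nonpositively curved spaces is that
long loops cannot sit in them almost isometrically.  Hoda isolated
this feature as the \emph{strong shortcut property}, first for graphs
\cite{Hoda:graphs} and then for rough geodesic metric spaces
\cite{Hoda:spaces}.  Hyperbolic groups, Coxeter groups, systolic
groups and $\mathrm{CAT}(0)$ groups all have Cayley graphs with this
property \cite{Hoda:graphs,Hoda:spaces}.

The main theorem of \cite{Hoda:spaces} shows that five ways of
formulating the property agree.  It is the link between shortcuts and
asymptotic cones in the work of Cashen, Hoda and Woodhouse on
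snowflake groups \cite{CHW} and of Hoda and Riley on $F_2 \times F_2$
\cite{HR}.  Our purpose is to give it a simpler proof.  The
terminology is recalled in Section~\ref{sec:defs}.

\begin{mainthm}[{Hoda \cite[Theorem~A]{Hoda:spaces}; Theorem~\ref{thm:equiv} below}]
  \label{main:equiv}
  For an $R$-rough geodesic metric space $X$, where $R \ge 0$, each of
  the following implies the others.
  \begin{enumerate}
  \item $X$ is strongly shortcut.
  \item For some $L > 1$, the Riemannian circles that embed
    $(L,4R)$-quasi-isometrically in $X$ have bounded length.
  \item For some $L > 1$ and each $C \ge 0$, the Riemannian circles
    that embed $(L,C)$-quasi-isometrically in $X$ have bounded length.
  \item For some $L > 1$ and $n \in \N$, the set of $\lambda > 0$ such
    that $\lambda S_n^0$ has an $L$-bilipschitz embedding in $X$ is
    bounded.
  \item The Riemannian circle of length $1$ embeds isometrically in no
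    asymptotic cone of $X$.
  \end{enumerate}
\end{mainthm}

The hard part is to pass from a circle that is nearly undistorted at
the scale of its diameter to one that is nearly undistorted at every
scale.  In \cite{Hoda:spaces} this is done by the Circle Tightening
Lemma, which extends an argument for graphs
\cite[Proposition~3.5]{Hoda:graphs}.  One repeatedly replaces a longest
distorted segment by a rough geodesic.  One must then bound the total
length replaced, prove that no surgery overlaps an earlier one and,
since the process need not stop, construct a limit circle and control
its distortion.  We know of no other earlier proof.

Theorem~\ref{main:equiv} does not require the new circle to retain any
segment of the old one.  So we keep only $n$ equally spaced points and
join them by rough geodesics.  Small scale distortion can now occur
only at the $n$ corners, and a corner can be repaired in one step.  In
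a geodesic space that step reads as follows.

\begin{mainthm}[Corner Cutting Lemma, Lemma~\ref{lem:corner}]
  \label{main:corner}
  Let $0 < \epsilon < 1$ and let $\gamma$ be the concatenation of
  geodesics $[x,y]$ and $[y,z]$ in a geodesic metric space.  Then
  $\gamma$ has a subpath through $y$, of length at most
  $\frac{1}{\epsilon}\bigl(d(x,y)+d(y,z)-d(x,z)\bigr)$, whose
  replacement by a geodesic makes $\gamma$ a
  $\frac{1}{1-\epsilon}$-bilipschitz embedding.
\end{mainthm}

The subpath is the one that maximizes the length saved by the
replacement minus $\epsilon$ times the length removed.  The corners of
our polygon are nearly straight at large scale, so the cuts are much
shorter than the sides.  They are therefore disjoint and can all be
made at once.  The construction also bounds the number of sides: a
geodesic space that is not strongly shortcut contains arbitrarily long
$L$-bilipschitz geodesic polygons with at most $2n$ sides, for any
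$L > 1$ and any integer $n > 4 + \frac{8L}{L-1}$
(Theorem~\ref{thm:polygon}).  We neither use nor reprove the Circle
Tightening Lemma, which has the additional conclusion that most of the
given circle survives.

Repairing a broken geodesic at its corners is a known device.  Lytchak
and Wenger use it to approximate arcs by bilipschitz arcs
\cite[Section~4]{LW}.  Honeycutt, Vellis and Zimmerman concatenate at
closest points, at the cost of doubling the bilipschitz constant
\cite[Lemma~4.2]{HVZ}.  Hume and Mackay truncate bigons to obtain
$18$-bilipschitz quadrilaterals in nonhyperbolic graphs
\cite[Proposition~5.1]{HM}.  Optimizing with a small linear penalty is
the idea behind Ekeland's variational principle \cite{Ekeland}.  The
easy implications of Theorem~\ref{main:equiv}, and the use of polygons
with pauses to build almost isometric circles, follow
\cite[Section~3]{Hoda:spaces}.  Our contribution is the argument of
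Section~\ref{sec:corner}.  No proof below relies on a cited result.

\subsection{Structure of the paper}

Section~\ref{sec:defs} fixes terminology and records two consequences
of the triangle inequality.  Section~\ref{sec:char} reduces
Theorem~\ref{main:equiv} to a statement about polygons.
Section~\ref{sec:corner} proves the Corner Cutting Lemma and deduces
that statement from it.

\section{Basic notions}
\label{sec:defs}

A map $f$ of metric spaces is an \emph{$(L,C)$-quasi-isometric
  embedding} if
\[ \tfrac{1}{L}\,d(p,q) - C \le d\bigl(f(p),f(q)\bigr)
  \le L\,d(p,q) + C \]
for all $p,q$.  It is called \emph{$L$-bilipschitz} when $C = 0$ and a
\emph{$C$-rough isometric embedding} when $L = 1$.  An
\emph{$R$-rough geodesic} from $x$ to $y$ is an $R$-rough isometric
embedding $[0,d(x,y)] \to X$ starting at $x$ and ending at $y$.  The
space $X$ is \emph{$R$-rough geodesic} if one exists for all
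$x,y \in X$.  We never assume that $X$ is proper or complete.

A \emph{Riemannian circle} is a space $S = \R/\ell\Z$, with length
$|S| = \ell > 0$.  We write $S_n = \R/n\Z$ and
$S_n^0 = \Z/n\Z \subset S_n$, and $\lambda Y$ denotes $Y$ with its
metric multiplied by $\lambda$.  A \emph{segment} $Q$ is a compact
subinterval of an interval or a closed arc of a circle, possibly a
single point, and $|Q|$ is its length.

A map $\alpha$ to $X$ satisfying
$d\bigl(\alpha(p),\alpha(q)\bigr) \le d(p,q) + R$ for all $p,q$ is an
\emph{$R$-path} if its domain is an interval and an \emph{$R$-circle}
if its domain is a Riemannian circle.  An $R$-circle restricts to an
$R$-path on each segment.

\begin{defn}[\cite{Hoda:spaces}]
  An $R$-circle $\alpha \colon S \to X$ is \emph{$\frac{1}{K}$-almost
    isometric} if it sends any two antipodal points to points at
  distance at least $\frac{|S|}{2K}$.  An $R$-rough geodesic space is
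  \emph{strongly shortcut} if there is a $K > 1$ such that its
  $\frac{1}{K}$-almost isometric $R$-circles have bounded length.
\end{defn}

An \emph{asymptotic cone} of $X$ is specified by a nonprincipal
ultrafilter $\U$ on $\N$, basepoints $b_m \in X$ and positive scales
$s_m \to \infty$.  Its points are the sequences $(x_m)$ with
$d(x_m,b_m)/s_m$ bounded.  The distance from $(x_m)$ to $(y_m)$ is
$\lim_{\U} d(x_m,y_m)/s_m$, and sequences at distance zero are
identified.

By a \emph{pause} we mean a constant path with domain of length $R$.
Pauses absorb the additive errors of concatenation, as observed in
\cite[Remark~2.1]{Hoda:spaces}.

\begin{lem}
  \label{lem:pause}
  A concatenation of finitely many $R$-paths, with a pause inserted at
  each junction, is an $R$-path.  A cyclic concatenation of this kind
  is an $R$-circle.
\end{lem}
\begin{proof}
  The map is constant on any segment lying in a pause.  Any other
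  segment $Q$ runs through parts of $k \ge 1$ successive $R$-paths and
  contains the $k-1$ pauses between them.  So the images of its
  endpoints are at distance at most
  $\bigl(|Q| - (k-1)R\bigr) + kR = |Q| + R$.
\end{proof}

Let $\alpha$ be any map from an interval or a circle to $X$.  The
\emph{slack} of a segment $Q$ with endpoints $p$ and $q$ is
\[ \sigma_\alpha(Q) = |Q| - d\bigl(\alpha(p),\alpha(q)\bigr). \]
Extending a segment can hardly decrease its slack.

\begin{lem}
  \label{lem:slack}
  Let $Q \subseteq Q'$ be segments.  If $Q' \setminus Q$ has $j$
  components and $\alpha$ is an $R$-path on the closure of each, then
  $\sigma_\alpha(Q) \le \sigma_\alpha(Q') + jR$.
\end{lem}
\begin{proof}
  If $p,q$ and $p',q'$ are the endpoints of $Q$ and $Q'$, the triangle
  inequality gives
  $d\bigl(\alpha(p'),\alpha(q')\bigr) \le
  d\bigl(\alpha(p),\alpha(q)\bigr) + |Q'| - |Q| + jR$.
\end{proof}

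\section{Characterizing strongly shortcut spaces}
\label{sec:char}

We work with the negations of the conditions in
Theorem~\ref{main:equiv}.

\begin{defn}
  \label{def:approx}
  As in \cite{Hoda:spaces}, a metric space $X$ \emph{approximates
    $n$-gons} if condition (4) of Theorem~\ref{main:equiv} fails: for
  all $n$ and all $L > 1$, there are arbitrarily large $\lambda$ such
  that $\lambda S_n^0$ has an $L$-bilipschitz embedding in $X$.  We say
  that $X$ \emph{approximates circles} if there are $\eta_m$-rough
  isometric embeddings $\alpha_m \colon \R/s_m\Z \to X$ with
  $s_m \to \infty$ and $\eta_m/s_m \to 0$.
\end{defn}

\begin{prop}
  \label{prop:soft}
  For any metric space $X$, the following are equivalent.
  \begin{enumerate}
  \item[(a)] $X$ approximates circles.
  \item[(b)] $\R/\Z$ embeds isometrically in an asymptotic cone of $X$.
  \item[(c)] $X$ approximates $n$-gons.
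  \end{enumerate}
\end{prop}
\begin{proof}
  (a) $\Rightarrow$ (b) For $p,q \in \R/\Z$ we have
  $d\bigl(\alpha_m(s_mp),\alpha_m(s_mq)\bigr)/s_m \to d(p,q)$.  So
  $p \mapsto \bigl(\alpha_m(s_mp)\bigr)_m$ is an isometric embedding in
  any cone with basepoints $\alpha_m(0)$ and scales $s_m$.

  (b) $\Rightarrow$ (c) Fix $n$ and $L > 1$, and let $(x_{i,m})_m$
  represent the image of $\frac{i}{n}$ in the cone.  There are only
  finitely many distances to control, so the set of $m$ for which
  $i \mapsto x_{i,m}$ is an $L$-bilipschitz embedding of
  $\frac{s_m}{n}S_n^0$ belongs to $\U$.  This set is therefore
  infinite, and $s_m$ is unbounded on it.

  (c) $\Rightarrow$ (a) For each $m$, take a
  $(1+\frac{1}{m})$-bilipschitz embedding $\lambda S_m^0 \to X$ with
  $\lambda \ge 1$.  It changes distances by at most
  $\frac{\lambda}{2}$.  Precomposing with a nearest point map
  $\lambda S_m \to \lambda S_m^0$ gives a $\frac{3\lambda}{2}$-rough
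  isometric embedding of a circle of length $m\lambda$.
\end{proof}

\begin{thm}
  \label{thm:equiv}
  For an $R$-rough geodesic metric space $X$, the following are
  equivalent.
  \begin{enumerate}
  \item $X$ is not strongly shortcut.
  \item For each $L > 1$, arbitrarily long Riemannian circles embed
    $(L,4R)$-quasi-isometrically in $X$.
  \item For each $L > 1$ there is a $C \ge 0$ such that arbitrarily
    long Riemannian circles embed $(L,C)$-quasi-isometrically in $X$.
  \item $X$ approximates $n$-gons.
  \item $\R/\Z$ embeds isometrically in an asymptotic cone of $X$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Proposition~\ref{prop:soft}, each of (4) and (5) holds exactly
  when $X$ approximates circles.  Clearly (2) implies (3).

  (3) $\Rightarrow$ (4) An $(L,C)$-quasi-isometric embedding of a
  circle $S$ changes distances by at most $(L-1)\frac{|S|}{2} + C$.
  Take $L = 1 + \frac{1}{m}$, then the corresponding $C$, then
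  $|S| \ge m(C+1)$.  Letting $m \to \infty$ shows that $X$ approximates
  circles.

  (1) $\Rightarrow$ (4) Let $\alpha \colon S \to X$ be a
  $\frac{1}{K}$-almost isometric $R$-circle.  A shortest segment $Q$
  between two points of $S$ extends at one end to a half circle, so
  Lemma~\ref{lem:slack} gives
  \[ -R \le \sigma_\alpha(Q)
    \le \Bigl(1 - \frac{1}{K}\Bigr)\frac{|S|}{2} + R. \]
  Letting $K \to 1$ and $|S| \to \infty$ shows that $X$ approximates
  circles.

  (4) $\Rightarrow$ (1) and (2) For each $L > 1$,
  Theorem~\ref{thm:polygon} below provides arbitrarily long
  $R$-circles $S \to X$ that are $(L,4R)$-quasi-isometric embeddings.
  This gives (2).  Given $K > 1$, choose $L \in (1,K)$.  These
  $R$-circles are $\frac{1}{K}$-almost isometric once $|S|$ is so large
  that $\frac{|S|}{2L} - 4R \ge \frac{|S|}{2K}$.  This gives (1).
\end{proof}

\section{The Corner Cutting Lemma}
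\label{sec:corner}

Throughout this section $X$ is an $R$-rough geodesic metric space.
From Section~\ref{sec:char}, the two proofs below use only
Definition~\ref{def:approx}.

\subsection{Cutting one corner}

A \emph{corner} is a map $\gamma \colon P = [-a,b] \to X$, with
$a,b \ge 0$, that is an $R$-rough isometric embedding on $[-a,0]$ and
on $[0,b]$.  Let $A = [s,t] \subseteq P$ be a segment containing $0$.
To \emph{cut $\gamma$ along $A$} is to replace $\gamma|_A$ by a
\emph{bridge}, consisting of a pause, an $R$-rough geodesic from
$\gamma(s)$ to $\gamma(t)$ and another pause.  See
Figure~\ref{fig:corner}.  The result $\bar\gamma \colon \bar P \to X$
is an $R$-path by Lemma~\ref{lem:pause}.  The domain
$B \subseteq \bar P$ of the bridge has length
\begin{equation}
  \label{eq:bridge}
  |B| = |A| - \sigma_\gamma(A) + 2R.
\end{equation}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
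    \draw (-4.5,0) -- (-1,0.3);
    \draw (1,0.3) -- (4.5,0);
    \draw[dashed] (-1,0.3) to[out=5,in=-100] (0,1.3)
      to[out=-80,in=175] (1,0.3);
    \draw[red,thick] (-1,0.3) -- (1,0.3);
    \fill (-4.5,0) circle (1.5pt) node[below] {$\gamma(-a)$};
    \fill (4.5,0) circle (1.5pt) node[below] {$\gamma(b)$};
    \fill (-1,0.3) circle (1.5pt) node[below] {$\gamma(s)$};
    \fill (1,0.3) circle (1.5pt) node[below] {$\gamma(t)$};
    \fill (0,1.3) circle (1.5pt) node[above] {$\gamma(0)$};
  \end{tikzpicture}
  \caption{A corner that is nearly straight at large scale may still
    be badly distorted near $\gamma(0)$.  The dashed subpath
    $\gamma|_A$ is replaced by the red bridge.}
  \label{fig:corner}
\end{figure}

\begin{lem}[Corner Cutting Lemma]
  \label{lem:corner}
  Let $0 < \epsilon < 1$.  Every corner $\gamma \colon P \to X$ can be
  cut along a segment $A$ so that
  \begin{enumerate}
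  \item[(a)] $\epsilon|A| \le \sigma_\gamma(P) + 3R$ and
    $|B| \le |A| + 3R$, and
  \item[(b)] $\sigma_{\bar\gamma}(Q) \le \epsilon|Q| + 4R$ for every
    segment $Q \subseteq \bar P$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Among the segments of $P$ containing $0$, choose $A$ so that
  \[ F(A) = \sigma_\gamma(A) - \epsilon|A| \]
  is at least $\sup F - R$.  If $R > 0$ this is possible because
  $F \le |P|$.  If $R = 0$ it is possible because $F$ is then a
  continuous function of the endpoints
  $(s,t) \in [-a,0] \times [0,b]$.

  (a) Since $F(\{0\}) = 0$, we have
  $\sigma_\gamma(A) \ge \epsilon|A| - R$.  The first inequality follows
  because $\sigma_\gamma(A) \le \sigma_\gamma(P) + 2R$ by
  Lemma~\ref{lem:slack}.  The second follows from \eqref{eq:bridge}.

  (b) If $Q$ misses $B$ then $\bar\gamma|_Q$ is a subpath of one half
  of $\gamma$, so $Q$ has slack at most $R$.  If $Q \subseteq B$ then
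  $Q$ has slack at most $3R$, as the rough geodesic and the two pauses
  contribute at most $R$ each.

  Otherwise $B' = Q \cup B$ is a segment that extends $Q$ at one end at
  most.  Undoing the cut turns $B'$ into a segment $A' \supseteq A$ of
  $P$.  The endpoints of $A'$ and $B'$ have the same images in $X$, and
  $|A'| - |A| = |B'| - |B| \le |Q|$.  Applying Lemma~\ref{lem:slack},
  then \eqref{eq:bridge}, then $F(A') \le F(A) + R$, we obtain
  \begin{align*}
    \sigma_{\bar\gamma}(Q)
    &\le \sigma_{\bar\gamma}(B') + R \\
    &= \sigma_\gamma(A') + |B| - |A| + R \\
    &= \sigma_\gamma(A') - \sigma_\gamma(A) + 3R \\
    &\le \epsilon\bigl(|A'| - |A|\bigr) + 4R \\
    &\le \epsilon|Q| + 4R. \qedhere
  \end{align*}
\end{proof}

\subsection{Cutting the corners of a polygon}

\begin{thm}
  \label{thm:polygon}
  Suppose that $X$ approximates $n$-gons and let $L > 1$.  Then there
  are arbitrarily long $R$-circles in $X$ that are
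  $(L,4R)$-quasi-isometric embeddings.  For any integer
  $n > 4 + \frac{8L}{L-1}$, they can be built from $2n$ subpaths of
  $R$-rough geodesics separated by pauses.
\end{thm}
\begin{proof}
  Set $\epsilon = 1 - \frac{1}{L}$ and fix $n$ as in the statement, so
  that
  \begin{equation}
    \label{eq:n}
    \epsilon\Bigl(\frac{n}{2} - 2\Bigr) > 4.
  \end{equation}
  Take a sequence of $(1+\delta)$-bilipschitz embeddings
  $i \mapsto x_i$ of $\lambda S_n^0$ in $X$ with $\delta \to 0$ and
  $\lambda \to \infty$.  We suppress the index of the sequence and work
  with its sufficiently late terms.  Every error written $o(\lambda)$
  below is at most $c(\delta\lambda + R)$ in absolute value, with $c$
  depending only on $n$ and $\epsilon$.  Reading subscripts modulo $n$,
  we have
  \begin{equation}
    \label{eq:ngon}
    d(x_i,x_{i+k}) = \min\{k,n-k\}\,\lambda + o(\lambda)
    \qquad (0 \le k \le n).
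  \end{equation}

  \emph{The construction.}  Join each $x_i$ to $x_{i+1}$ by an
  $R$-rough geodesic.  The two that meet at $x_i$ form a corner
  $\gamma_i$, whose whole domain has slack $o(\lambda)$ by
  \eqref{eq:ngon}.  Lemma~\ref{lem:corner} cuts $\gamma_i$ along a
  segment $A_i$, inserting a bridge with domain $B_i$, and by part (a)
  both have length $o(\lambda)$.  The rough geodesics have length
  $\lambda + o(\lambda)$, so the $A_i$ are pairwise disjoint.  Make all
  $n$ cuts at once.  By Lemma~\ref{lem:pause} the result is an
  $R$-circle $\alpha \colon S \to X$.  In $S$ the bridges $B_i$
  alternate with $n$ \emph{sides} of length $\lambda + o(\lambda)$, so
  $|S| = n\lambda + o(\lambda) \to \infty$.

  Let $v_i \in S$ be the initial point of $B_i$.  Then
  $d\bigl(\alpha(v_i),x_i\bigr) \le |A_i| + R = o(\lambda)$.  For
  $0 \le k < n$, the segment $[v_i,v_{i+k}]$ running forward from $v_i$
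  has length $k\lambda + o(\lambda)$, so \eqref{eq:ngon} gives
  \begin{equation}
    \label{eq:marked}
    \sigma_\alpha\bigl([v_i,v_{i+k}]\bigr)
    = \max\{0,2k-n\}\,\lambda + o(\lambda).
  \end{equation}

  \emph{The estimate.}  As $\alpha$ is an $R$-circle, only the lower
  quasi-isometry bound needs proof.  That bound says that
  \begin{equation}
    \label{eq:goal}
    \sigma_\alpha(Q) \le \epsilon|Q| + 4R
  \end{equation}
  for every segment $Q \subset S$ with $|Q| \le \frac{|S|}{2}$.  If $Q$
  meets at most one bridge then $\alpha|_Q$ is a subpath of some
  $\bar\gamma_i$, and \eqref{eq:goal} is Lemma~\ref{lem:corner}(b).

  Otherwise $Q$ contains a side, so $|Q| \ge \lambda - o(\lambda)$.
  Extend each end of $Q$ until it first reaches one of the points
  $v_j$.  This adds at most $2\lambda + o(\lambda)$ to its length and
  so, since $n > 4$, yields a segment $[v_i,v_{i+k}]$ with $k < n$.
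  Comparing lengths,
  \begin{equation}
    \label{eq:k}
    (k-2)\lambda - o(\lambda) \le |Q|
    \le \frac{n}{2}\,\lambda + o(\lambda).
  \end{equation}
  By Lemma~\ref{lem:slack} and \eqref{eq:marked},
  \[ \sigma_\alpha(Q) \le \max\{0,2k-n\}\,\lambda + o(\lambda). \]
  If $2k \le n$ then $\sigma_\alpha(Q) \le o(\lambda)$, while
  $\epsilon|Q| \ge \epsilon\lambda - o(\lambda)$.  If $2k > n$ then
  \eqref{eq:k} gives both
  \[ \sigma_\alpha(Q) \le 4\lambda + o(\lambda)
    \qquad\text{and}\qquad
    \epsilon|Q| \ge \epsilon\Bigl(\frac{n}{2}-2\Bigr)\lambda
    - o(\lambda). \]
  The errors are uniform in $Q$.  In view of \eqref{eq:n}, every
  sufficiently late term of the sequence therefore satisfies
  $\sigma_\alpha(Q) \le \epsilon|Q|$ in both cases.  This proves
  \eqref{eq:goal}.
\end{proof}

The proof of Theorem~\ref{main:equiv} is now complete.

\begin{rmk}
  When $X$ is a connected graph with unit edges and $R = 0$, the same
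  construction produces combinatorial cycles.  Move each $x_i$ to a
  nearest vertex, which preserves \eqref{eq:ngon} up to a bounded
  error.  It is then enough to see that $F$ attains its maximum at a
  pair of integers $(s,t)$.  On a square of the integer grid,
  $\gamma(s)$ and $\gamma(t)$ each run along an edge.  If the edges
  differ then $d\bigl(\gamma(s),\gamma(t)\bigr)$ is a minimum of four
  affine functions, so $F$ is convex on the square.  If they coincide
  then $F$ is affine on each side of a diagonal.  Either way $F$ is
  maximized at a vertex of the square.

  So a graph that is not strongly shortcut as a metric space has
  arbitrarily long $L$-bilipschitz cycles for every $L > 1$.  These are
  $\frac{1}{L}$-almost isometric cycles, which in turn are
  $\frac{1}{L}$-almost isometric $0$-circles.  Hence all three kinds of
  loop define the same strong shortcut property.  This recovers
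  \cite[Proposition~3.5]{Hoda:graphs} and
  \cite[Theorem~B]{Hoda:spaces}.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{CHW}
C.~H. Cashen, N.~Hoda, and D.~J. Woodhouse.
\newblock Asymptotic cones of snowflake groups and the strong shortcut
  property.
\newblock \emph{Algebr. Geom. Topol.}, 25(6):3429--3501, 2025.

\bibitem{Ekeland}
I.~Ekeland.
\newblock On the variational principle.
\newblock \emph{J. Math. Anal. Appl.}, 47:324--353, 1974.

\bibitem{Hoda:graphs}
N.~Hoda.
\newblock Shortcut graphs and groups.
\newblock \emph{Trans. Amer. Math. Soc.}, 375(4):2417--2458, 2022.

\bibitem{Hoda:spaces}
N.~Hoda.
\newblock Strongly shortcut spaces.
\newblock \emph{Algebr. Geom. Topol.}, 24(6):3291--3325, 2024.
\newblock arXiv:2010.07400.

\bibitem{HR}
N.~Hoda and T.~Riley.
\newblock Strong shortcuts, generating sets, and isometric circles in
  asymptotic cones.
\newblock arXiv:2410.21482, 2024.

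\bibitem{HVZ}
J.~Honeycutt, V.~Vellis, and S.~Zimmerman.
\newblock Bi-Lipschitz arcs in metric spaces with controlled geometry.
\newblock \emph{Rev. Mat. Iberoam.}, 2024.
\newblock arXiv:2307.06931.

\bibitem{HM}
D.~Hume and J.~M. Mackay.
\newblock Poorly connected groups.
\newblock \emph{Proc. Amer. Math. Soc.}, 148(11):4653--4664, 2020.

\bibitem{LW}
A.~Lytchak and S.~Wenger.
\newblock Canonical parameterizations of metric disks.
\newblock \emph{Duke Math. J.}, 169(4):761--797, 2020.

\end{thebibliography}

\end{document}
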